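\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Chr}{\operatorname{Chr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\uhp}{\mathbin{\upharpoonright}}
\newcommand{\Tfin}{T_{\mathrm{fin}}}

\title{Labelled trees and uncountably chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of D.~T.~Soukup's theorem that some graph of chromatic number $\omega_1$ has no uncountable $\omega$-connected subgraph. The edges are defined by one inequality, and the chromatic number is found by a one-paragraph diagonal argument. The same definition gives the theorem in its original form, on the trees $T(S)$, with any two incomparable vertices separated by a finite set.
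\end{abstract}

\section{Introduction}

The \emph{chromatic number} $\Chr(G)$ of a graph $G$ is the smallest number of colours with which its vertices can be coloured so that no edge is monochromatic. If $\Chr(G)$ is uncountable, how well connected must some part of $G$ be?

P.~Erd\H os and A.~Hajnal \cite{EH66} showed that such a graph has an $n$-connected subgraph for each finite $n$, and P.~Komj\'ath \cite{K86} showed that this subgraph can be taken uncountably chromatic. In 1985, Erd\H os and Hajnal \cite{EH85} asked whether a graph of chromatic number $\omega_1$ must have an uncountably chromatic $\omega$-connected subgraph. Komj\'ath \cite{K88,K13} obtained counterexamples by forcing.

D.~T.~Soukup \cite[Theorem 3.5]{S} settled the question in ZFC. For every stationary, costationary $S\subseteq\omega_1$, he found a subgraph of the comparability graph of the tree $T(S)$ which has chromatic number $\omega_1$ and no uncountable $\omega$-connected subgraph. The edges are built by a transfinite recursion which anticipates, level by level, continuum many countable partial colourings. A second, longer construction \cite[Theorem 4.3]{S} also separates any two incomparable vertices by a finite set.

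The simplest earlier proof known to us, and the closest to ours, is due to N.~Bowler and M.~Pitz \cite{BP}. In place of $T(S)$ they use the injective sequences of natural numbers with co-infinite range, and they define the edges explicitly. Their lower bound on the chromatic number has two stages. One recursion proves an auxiliary claim about two kinds of extensions of a sequence, and another applies that claim infinitely often. Both have to keep track of unused integers.

We keep the adjacency rule of Bowler and Pitz, but \emph{we allow values to repeat}. The vertices are the finite-to-one sequences $t:\alpha\to\omega$, where $\alpha<\omega_1$, and for $\beta\in\dom(t)$,
\begin{equation}\label{rule}
t\uhp\beta\text{ is joined to }t\quad\text{iff}\quad t(\beta)<t(\gamma)\text{ for all }\gamma\in\dom(t)\text{ above }\beta.
\end{equation}
Now the colour of a sequence can always serve as its next term. Following this instruction leads straight to a monochromatic edge, with no auxiliary claim and no bookkeeping. This is done in Section~\ref{consec}. In Section~\ref{TSsec} we apply the same rule to $T(S)$ and obtain both of Soukup's theorems at once.

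The rule (\ref{rule}) for injective sequences, and the separation argument of Lemma~\ref{sep}, come from \cite{BP}, where an argument of R.~Diestel and I.~Leader \cite{DL} is named as the inspiration. The recursion in Theorem~\ref{seqthm} is the classical one, going back to D.~Kurepa \cite{Ku}, for showing that a tree is not special. In Theorem~\ref{mainthm} we follow \cite{S} in attending to colour $n$ at step $n$ of a chain which converges to a point of $S$. Our contribution is the use of repeated values and the short colouring arguments that this permits. No result of these papers is assumed.

\section{Preliminaries}

A set $F$ of vertices \emph{separates} two vertices $t,t'\notin F$ if it meets every path between them. A graph is \emph{$\omega$-connected} if no two of its vertices are separated by a finite set.

A \emph{tree} is a partial order $T$ with a least element in which the predecessors of each node are well ordered. Their order type is the \emph{height} of the node, and we speak of \emph{successor} and \emph{limit} nodes accordingly. We write $(s,t]=\{r\in T:s<r\le t\}$. If $s<t$, then the first node of $(s,t]$ is a successor. The tree \emph{does not branch at limits} if each limit node is determined by its predecessors. The \emph{comparability graph} $G(T)$ joins $s$ to $t$ whenever $s<t$.

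We use two trees, both ordered by end-extension:
\begin{enumerate}
\item $\Tfin$, the finite-to-one functions from countable ordinals to $\omega$;
\item $T(S)$, the closed subsets of $\omega_1$ contained in $S$, where $S\subseteq\omega_1$ is stationary and costationary (see \cite{To}).
\end{enumerate}
Since $S$ contains no club, each nonempty member of $T(S)$ is countable and has a maximum. Both trees have size continuum.

\begin{obs}\label{basic}
Let $T$ be $\Tfin$ or $T(S)$. Then $T$ does not branch at limits, has no uncountable chains, and satisfies $\Chr(G(T))\le\omega_1$.
\end{obs}

\begin{proof}
A limit node is the union of its predecessors in $\Tfin$, and the closure of that union in $T(S)$. The union of an uncountable chain would be a finite-to-one map $\omega_1\to\omega$, or a club contained in $S$, and neither exists. So all heights are countable, and we can colour each node by its height.
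\end{proof}

\section{Connectivity and chromatic number}\label{consec}

\begin{definition}
A \emph{labelling} $\ell$ of a tree $T$ assigns a natural number to each successor node. Let $C_t$ be the set of those $s<t$ for which the first node of $(s,t]$ has a strictly smaller label than every other successor node of $(s,t]$. The graph $X_\ell\subseteq G(T)$ has vertex set $T$ and edges $\{s,t\}$ for $s\in C_t$.
\end{definition}

The connectivity of $X_\ell$ is low however the labels are chosen.

\begin{lemma}\label{sep}
Suppose that $T$ does not branch at limits and $\ell$ is a labelling of $T$. Then any two incomparable nodes are separated in $X_\ell$ by a finite set. Hence, if $T$ has no uncountable chains, $X_\ell$ has no uncountable $\omega$-connected subgraph.
\end{lemma}

\begin{proof}
Let $t,t'$ be incomparable, and let $u$ be the least node with $u\le t$ and $u\not\le t'$. As $T$ does not branch at limits, $u$ is a successor. For $s\in C_u$, the label of the first node of $(s,u]$ is at most $\ell(u)$ and increases strictly with $s$. So $C_u$ is finite. It lies below $t$, so it contains neither $t$ nor $t'$.

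A path from $t$ to $t'$ must leave the set $\{v:v\ge u\}$, say along an edge from $v$ to $s$. Then $s<u\le v$ and $s\in C_v$. Since $(s,u]$ is an initial part of $(s,v]$, we have $s\in C_u$. Thus $C_u$ separates $t$ and $t'$.

Finally, if $T$ has no uncountable chains, then every uncountable subgraph contains two incomparable nodes.
\end{proof}

We can now answer the question of Erd\H os and Hajnal.

\begin{theorem}\label{seqthm}
The graph $X$ defined on $\Tfin$ by \textup{(\ref{rule})} has chromatic number $\omega_1$, and every uncountable set of vertices contains two which are separated in $X$ by a finite set. In particular, $X$ has no uncountable $\omega$-connected subgraph.
\end{theorem}

\begin{proof}
We have $X=X_\ell$, where each successor node is labelled by its last term. By Observation~\ref{basic} and Lemma~\ref{sep}, it remains to find a monochromatic edge for a given colouring $f:\Tfin\to\omega$.

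Define
\[
b(\alpha)=f(b\uhp\alpha)
\]
for as long as $b\uhp\alpha$ is finite-to-one. There is no finite-to-one map $\omega_1\to\omega$, so we end with a sequence $b$ which takes some value infinitely often. Let $n$ be the least such value. Only finitely many terms of $b$ are smaller than $n$, so there are two consecutive occurrences of $n$, at $\beta<\alpha$ say, with no smaller term between them. Then $b(\beta)<b(\gamma)$ whenever $\beta<\gamma<\alpha$. So $b\uhp\beta$ is joined to $b\uhp\alpha$, and both have colour $n$.
\end{proof}

\section{A variation on the trees $T(S)$}\label{TSsec}

In $T(S)$ a transfinite recursion may get stuck at a limit outside $S$. We therefore take only $\omega$ steps, one for each colour. The following contains Theorems 3.5 and 4.3 of \cite{S}, and its proof does not use Theorem~\ref{seqthm}.

\begin{theorem}\label{mainthm}
Let $S\subseteq\omega_1$ be stationary and costationary, and let $T=T(S)$. Then $G(T)$ has a subgraph $X$ with $\Chr(X)=\omega_1$ in which any two incomparable nodes of $T$ are separated by a finite set. In particular, $X$ has no uncountable $\omega$-connected subgraph.
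\end{theorem}

\begin{proof}
Partition $S$ into uncountable sets $S_n$ $(n\in\omega)$, give a successor node $u$ the label $n$ if $\max(u)\in S_n$, and let $X=X_\ell$. Again, by Observation~\ref{basic} and Lemma~\ref{sep}, it remains to find a monochromatic edge for a given $f:T\to\omega$.

Write $r\le_n s$ if $r\le s$ and all labels in $(r,s]$ are at least $n$; note that $r\le_n r$. For each $r$ and $n$ fix a node $g_n(r)$ with $r\le_n g_n(r)$, choosing one of colour $n$ if possible. Given countable ordinals $\gamma_0,\gamma_1,\dots$, put
\[
t_0=\emptyset,\qquad s_n=g_n(t_n),\qquad t_{n+1}=s_n\cup\{\alpha_n\},
\]
where $\alpha_n$ is the least element of $S_n$ above $\gamma_n$ and above all elements of $s_n$. Then $t_{n+1}$ is an immediate successor of $s_n$ with label $n$, and $t_n\le_n t_{n+1}$.

The ordinal $\alpha_n$ is a function of $(\gamma_0,\dots,\gamma_n)$. The countable limit ordinals closed under this function on finite sequences form a club, so one of them, $\delta$, lies in $S$. Take the $\gamma_n$ increasing with supremum $\delta$. Then $\gamma_n<\alpha_n<\delta$ for all $n$, and hence
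\[
t=\bigcup_{n\in\omega}t_n\cup\{\delta\}
\]
belongs to $T$. Every successor node in $(t_n,t]$ lies in $(t_m,t_{m+1}]$ for some $m\ge n$, so $t_n\le_n t$ for all $n$.

Now let $n=f(t)$. As $t_n\le_n t$, a node of colour $n$ was available when we chose $g_n(t_n)$, so $f(s_n)=n$. The first node of $(s_n,t]$ is $t_{n+1}$, with label $n$, and all later labels are larger because $t_{n+1}\le_{n+1}t$. Thus $\{s_n,t\}$ is a monochromatic edge.
\end{proof}

\section{Remarks}

The graph of \cite{BP} is the subgraph of the graph in Theorem~\ref{seqthm} induced by the injective sequences of positive integers with co-infinite range. Our diagonal sequence $b$ need not stay in that subgraph, which is why enlarging the vertex set shortens the proof.

The sets $C_t$ form a \emph{transitive ladder system} in the sense of \cite{S}. Indeed, if $u\le t$ then the members of $C_t$ below $u$ belong to $C_u$. This gives transitivity. Since $C_u$ is finite for every successor $u$, it also shows that $C_t$ is either finite or cofinal below $t$ with order type $\omega$. So Theorem~\ref{mainthm} produces a graph of exactly the kind constructed in \cite{S}.

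Our graphs contain infinite complete subgraphs, such as $\{s_n:n\in\omega\}$ in the last proof. They therefore do not bear on the triangle-free examples of \cite{S}, nor on the following question from \cite{S} and \cite{BP}, which to our knowledge is still open.

\begin{prob}
Is there an uncountably chromatic graph with no infinite $\omega$-connected subgraph at all?
\end{prob}

\end{document}
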